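\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\frS}{\mathfrak S}
\newcommand{\R}{\mathbb R}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
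\newcommand{\hI}{\widehat I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title{Stable cubulations from splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durham, Minsky and Sisto proved that the hull of a finite set in a colorable
hierarchically hyperbolic space has a CAT(0) cubical model which changes by
boundedly many hyperplanes when the set is perturbed or translated. We give a
short proof of their theorem in full. Walls are built separately for each
bipartition of the finite set, so that stable trees are replaced by subsets of
the real line. No earlier cubulation theorem and no projection complex
machinery is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many points in a Gromov hyperbolic space span something close to a
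tree. Behrstock--Hagen--Sisto \cite{BHS21} extended this to hierarchically
hyperbolic spaces (HHSes), such as mapping class groups and Teichm\"uller
spaces, with CAT(0) cube complexes in place of trees. Their construction
involves thresholds and choices, and a small movement of the points can alter
the complex at arbitrarily many hyperplanes. Durham--Minsky--Sisto \cite{DMS20}
showed how to prevent this, and deduced that colorable HHSes have coarsely
equivariant bicombings and barycenters.

The purpose of this paper is to give a simpler proof of their main theorem.
Informally, it reads as follows.

\begin{thmi}[Durham--Minsky--Sisto]\label{thm:A}
In a colorable HHS, the hull of a set $F$ of at most $k$ points is uniformly
quasi-isometric to a finite CAT(0) cube complex, by a map that coarsely
preserves medians. The dimension of the complex is at most the maximal number
of pairwise orthogonal domains. If $F'$ is close to a translate of $F$, then
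the two complexes become isomorphic, compatibly with their maps to the HHS,
once boundedly many hyperplanes are deleted from each.
\end{thmi}

The precise version is Theorem \ref{thm:main}. It is \cite[Theorem 4.1]{DMS20}
with all of its conclusions, including equivariance, the dimension bound, and
exact compatibility on the points of $F$. The applications in
\cite[Sections 5 and 6]{DMS20} use only that statement, so they apply to the
models built here.

\subsection{Cubical models of hulls}

The proof in \cite{DMS20} has three main ingredients. The forcing sequences of
Bestvina--Bromberg--Fujiwara--Sisto \cite[Theorem 4.1]{BBFS19} make projections
exactly stable. A stable tree theorem, proved with cluster graphs and minimal
networks, gives a model in each hyperbolic space. These trees are then fed into
the construction of \cite[Section 2]{BHS21}, and the two resulting wallspaces
are refined and compared.

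Other constructions of cubical models are due to Bowditch \cite{Bow18} and
Durham \cite{Dur23}. The latter underlies the proof in \cite{DMS25} of a stronger
stability theorem, which allows points to be added to $F$ and which we do not
treat. Durham \cite{Dur25} gives a simplified proof of Theorem \ref{thm:A} for
two points, without equivariance, by combining stable intervals with the
models of \cite{Dur23}. For colorable hierarchically hyperbolic groups, Petyt
\cite{Pet21} obtains stability from a global quasi-isometry to a cube complex,
at the cost of equivariance and of the dimension bound.

The proof below needs none of these results. It uses the HHS axioms, three
basic facts from \cite{BHS19} (finiteness of large projections, coarse medians,
and gates), Gromov's tree approximation, and Sageev's duality.

\subsection{Sketch of proof}

In a tree, an edge of the subtree spanned by $F$ is determined by the
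\emph{split} $F=A\sqcup B$ that it induces. We therefore never choose a tree.
For each split and each hyperbolic space $\CC U$ we use one canonical real
function, the \emph{height}: half the difference of the distances to the hulls
of $A$ and $B$, truncated. Our walls are level sets of heights. Each split is
handled on its own, and $k$ points are no harder than two.

The levels, called \emph{cuts}, must avoid the heights of the relevant domains
nested in $U$, and so they lie in the gaps between these heights. A
perturbation of $F$ may change the length of every gap. We therefore let the
number of cuts in a gap depend on the distance in $\CC U$ between the sets on
its two sides, which is unchanged for all but boundedly many gaps. Comparing
the walls for $F$ and $F'$ then amounts to pairing each cut with the nearest cut
of the other family.

Two further short arguments replace the remaining ingredients. We get exact
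stability of projections from an equivalence relation on the HHS, whose classes
have bounded projection (Lemma \ref{lem:refined}). And we study the tautological
map \emph{from} the HHS \emph{to} the cube complex. Its coarse surjectivity
follows by taking medians a bounded number of times, so we never have to turn a
vertex into a consistent tuple.

Several ideas here are borrowed. Placing walls in the hyperbolic spaces, away
from nested domains, so that crossing means orthogonality, is the idea of
\cite{BHS21}. From \cite{DMS20} come the plan of stabilizing projections, the
counts in Lemma \ref{lem:count}, evenly spaced subdivisions, and the comparison
of intersection patterns of halfspaces. Lemma \ref{lem:refined} is a variant of
\cite[Theorem 4.1]{BBFS19} with a different proof, in the spirit of the guards of
\cite{BBF15}. Describing a tree by its splits goes back to Buneman \cite{Bun71}.
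Bounded iteration of medians is used to produce cube complexes in
\cite{Bow18,HP22}.

\subsection{Outline}

Section \ref{sec:background} recalls the background and proves the two lemmas
that use colorability. Section \ref{sec:cuts} constructs stable cuts in one
hyperbolic space. Section \ref{sec:cubulations} builds the cube complexes and
proves Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{CAT(0) cube complexes}\label{subsec:cubes}

A \emph{wall} on a set is a partition into two nonempty \emph{halfspaces}. Two
walls \emph{cross} if all four \emph{quadrants}, the intersections of a halfspace
of one with a halfspace of the other, are nonempty. A finite family $\WW$ of
distinct walls has a dual CAT(0) cube complex $\QQ(\WW)$
\cite{Sag95,Nic04,CN05}. A vertex is a choice of one halfspace from each wall
such that the chosen halfspaces pairwise intersect. The $\ell^1$ distance between
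vertices is the number of walls at which they differ, and the median $m$ of three
vertices is given by majority vote at each wall. The dimension is the maximal
number of pairwise crossing walls.

For $\WW_0\subset\WW$, forgetting the other walls defines the \emph{hyperplane
deletion map} $\QQ(\WW)\to\QQ(\WW_0)$. It is onto, preserves medians, and
decreases distances by between $0$ and $|\WW\smallsetminus\WW_0|$. A bijection
between the halfspaces of two families that preserves complements and
disjointness induces an isomorphism of the duals.

\subsection{HHS axioms}

Let $(\XX,\frS)$ be an HHS as in \cite[Definition 1.1]{BHS19}, with geodesic
hyperbolic spaces $\CC U$ and projections $\pi_U$. The bounded set
$\rho^V_U\subset\CC U$ is defined when $V\trans U$ or $V\pnest U$. We write
$d_U(\cdot,\cdot)$ for the diameter of the union of two subsets of $\CC U$, with
a point $x\in\XX$ standing for $\pi_U(x)$. The infimal distance between sets is
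written $\dist$. For a subset $Y$ of a hyperbolic space, $\hull(Y)$ is the union
of all geodesics with endpoints in $Y$. The \emph{hull} of $F\subset\XX$ is
\[
H_\theta(F)=\{x\in\XX : \pi_U(x)\subset\NN_\theta(\hull(\pi_U(F)))
\text{ for all }U\in\frS\}.
\]

There are constants $E\ge1$ and $\theta_0$ such that each $\CC U$ is
$E$-hyperbolic, the nonempty sets $\pi_U(x)$ and $\rho^V_U$ have diameter at most
$E$, and the following hold for all $x,y,z\in\XX$.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:lip} $d_U(x,y)\le E\,d(x,y)+E$ for all $U$, and $x,y$ are joined by
a sequence of at most $E\,d(x,y)+E$ steps of length at most $E$.
\item\label{H:beh} If $U\trans V$, then
$\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$.
\item\label{H:rho} If $V\pnest W$ and both $\rho^V_U,\rho^W_U$ are defined, then
$d_U(\rho^V_U,\rho^W_U)\le E$.
\item\label{H:bgi} If $V\pnest U$ and $d_V(x,y)>E$, then $\rho^V_U$ is contained
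in the $E$-neighborhood of every geodesic from $\pi_U(x)$ to $\pi_U(y)$.
\item\label{H:real} Given pairwise orthogonal domains $V_j$ and points
$y_j\in\XX$, some $p\in\XX$ satisfies $d_{V_j}(p,y_j)\le E$ and
$d_W(p,\rho^{V_j}_W)\le E$ for all $j$ and all $W\trans V_j$.
\item\label{H:uniq} $d(x,y)$ is bounded in terms of $\sup_U d_U(x,y)$.
\item\label{H:fin} Only finitely many $U$ have $d_U(x,y)>E$.
\item\label{H:med} There is a point $\mu(x,y,z)$, the \emph{coarse median}, whose
projection to each $\CC U$ is contained in the $E$-neighborhood of every geodesic
joining the projections of two of $x,y,z$.
\item\label{H:gate} If $F\ne\emptyset$ and $\theta\ge\theta_0$, there is a point
of $H_\theta(F)$, the \emph{gate} of $x$, whose projection to each $\CC U$ is
contained in the $E$-neighborhood of every geodesic from $\pi_U(x)$ to $\pi_U(F)$.
\end{enumerate}

Items \ref{H:lip}--\ref{H:uniq} are axioms, with \ref{H:bgi} being the usual
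combination of bounded geodesic image and consistency. For the last three see
\cite{BHS19}, respectively Theorem 4.5, Section 7, and Lemmas 5.5 and 6.2 applied
to $H_{\theta_0}(F)$. A map $\Phi$ from a CAT(0) cube complex to $\XX$ is
\emph{$K$-median} if $\Phi(m(q_1,q_2,q_3))$ is always within $K$ of
$\mu(\Phi(q_1),\Phi(q_2),\Phi(q_3))$.

Let $G$ be a group of automorphisms of the HHS. As usual (see
\cite[Section 2.1]{DHS20}), this means that $G$ acts on $\XX$, acts on $\frS$
preserving the three relations, and acts by isometries $\CC U\to\CC(gU)$ with
$g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^V_U=\rho^{gV}_{gU}$. The HHS is
\emph{$G$-colorable} if $\frS$ is partitioned into finitely many \emph{colors},
permuted by $G$, such that distinct domains of one color are transverse. We assume
this from now on. Let $\chi$ be the number of colors and $\nu\le\chi$ the maximal
number of pairwise orthogonal domains.

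\subsection{Refined projections}

Fix $U\in\frS$. For each $V\ne U$ of the same color as $U$, put
\[
S_V(r)=\{x\in\XX : d_V(x,\rho^U_V)>r\}.
\]
Let $\sim_U$ be the smallest equivalence relation on $\XX$ for which each set
$S_V(7E)$ lies in one class, and define
\[
\bpi_U(x)=\bigcup_{y\sim_U x}\pi_U(y).
\]
Then $\pi_U(x)\subset\bpi_U(x)$ and $g\bpi_U(x)=\bpi_{gU}(gx)$ for $g\in G$.

\begin{lemma}\label{lem:refined}
Each $\bpi_U(x)$ has diameter at most $2E$.
\end{lemma}

\begin{proof}
All domains $V,W,V_i$ below differ from $U$ and have the color of $U$. By
\ref{H:real} there is $u\in\XX$ with $d_V(u,\rho^U_V)\le E$ for all such $V$. We
first show that for $V\neq W$,
\begin{equation}\label{eq:inclusion}
d_W(\rho^U_W,\rho^V_W)>4E\quad\Longrightarrow\quad S_V(3E)\subsetneq S_W(3E).
\end{equation}
The hypothesis gives $d_W(u,\rho^V_W)>E$, so $d_V(u,\rho^W_V)\le E$ by
\ref{H:beh}, and $d_V(\rho^U_V,\rho^W_V)\le2E$. If $x\in S_V(3E)$, then
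$d_V(x,\rho^W_V)>E$, so $d_W(x,\rho^V_W)\le E$, and $x\in S_W(3E)$. The inclusion
is strict because \ref{H:real} gives a point $p$ with $d_V(p,u)\le E$ and
$d_W(p,\rho^V_W)\le E$, which lies in $S_W(3E)\smallsetminus S_V(3E)$.

Call a sequence of distinct domains $V_1,\dots,V_n$ a \emph{chain} if consecutive
sets $S_{V_i}(7E)$ intersect. We claim that $\bigcup_iS_{V_i}(7E)$ then lies in
$S_V(5E)$ for some $V$ in the chain, and we argue by induction on $n$. Choose
$V=V_j$ with $S_V(3E)$ maximal under inclusion. For every other $W$ in the chain,
\eqref{eq:inclusion} gives $d_W(\rho^U_W,\rho^V_W)\le4E$. So each $x\in S_W(5E)$
has $d_W(x,\rho^V_W)>E$ and hence $d_V(x,\rho^W_V)\le E$. Thus
\[
\diam\pi_V(S_W(5E))\le 2E.
\]
Removing $V$ leaves at most two shorter chains. By induction, the union of the
sets $S_{V_i}(7E)$ over either of them lies in some $S_W(5E)$ with $W\neq V$ in
the chain. This set meets $S_V(7E)$, so by the last display it is contained in
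$S_V(5E)$. The claim follows.

Distinct equivalent points $x,y$ are connected by a chain, and so lie in a common
$S_V(5E)$. By \ref{H:beh}, both $d_U(x,\rho^V_U)$ and $d_U(y,\rho^V_U)$ are at
most $E$.
\end{proof}

\subsection{Counting domains}

\begin{lemma}\label{lem:count}
Let $x,y\in\XX$, and consider the domains $U$ with $d_U(x,y)>10E$.
\begin{enumerate}
\item If $d(x,x')\le1$, at most $\chi$ of them have $\bpi_U(x)\ne\bpi_U(x')$.
\item For any $V\in\frS$, at most $2\chi$ of them have $V\pnest U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\ne W$ be two such domains of the same color.

(1) By \ref{H:beh} we may assume that $d_W(y,\rho^U_W)\le E$. Then
$d_W(x,\rho^U_W)>9E$ and $d_W(x',\rho^U_W)>7E$, so $x\sim_Ux'$. Hence each color
contains at most one exception.

(2) Suppose that $V\pnest U,W$. By \ref{H:beh} and \ref{H:rho}, one of
$d_U(x,\rho^V_U)$ and $d_W(x,\rho^V_W)$ is at most $2E$. So in each color at most
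one of the domains being counted has $d_U(x,\rho^V_U)>2E$, and likewise for $y$.
Each of them satisfies this inequality for $x$ or for $y$.
\end{proof}

\section{Stable cuts}\label{sec:cuts}

This section takes place in a geodesic $E$-hyperbolic space $Z$. We are given
nonempty subsets $Z_i\subset Z$ of diameter at most $2E$, indexed by a set $I$
with $|I|\le2k$. The main result is Theorem \ref{thm:cuts}.

\subsection{Heights}

For $A\subset I$, let $\hA=\hull(\bigcup_{i\in A}Z_i)$. A \emph{split} $\sigma$ is
a partition of $I$ into two nonempty parts, which we list in some order as
$(A,B)$. Its \emph{length} is $\ell=\ell^\sigma=\dist(\hA,\hB)$. Its \emph{height
function} $h=h^\sigma\colon Z\to[-\ell/2,\ell/2]$ sends $z$ to the point of this
interval closest to
\[
\tfrac12\bigl(\dist(z,\hA)-\dist(z,\hB)\bigr).
\]
The function $h$ is $1$-Lipschitz, and it equals $-\ell/2$ on $\hA$ and $\ell/2$
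on $\hB$. Reversing the order of the parts changes its sign. A point is
\emph{central} for $\sigma$ if, for all $i\in A$ and $j\in B$, it lies within $E$
of a geodesic from $Z_i$ to $Z_j$.

\begin{lemma}\label{lem:heights}
There is $c=c(E,k)\ge E^2+E$ such that the following hold for all $x,y,z\in Z$
and all splits $\sigma=(A,B)$.
\begin{enumerate}
\item\label{h:mono} If $z$ is within $E$ of a geodesic $[x,y]$, then $h(z)$ is
within $c$ of the interval between $h(x)$ and $h(y)$.
\item\label{h:other} If a split $\tau$ separates two elements of $A$, then
$h^\tau$ varies by at most $c$ on the set $\{h^\sigma\ge-\ell^\sigma/2+c\}$.
\item\label{h:sum} $d(x,y)\le\sum_\tau|h^\tau(x)-h^\tau(y)|
+\dist(x,\hI)+\dist(y,\hI)+c$, the sum being over all splits.
\item\label{h:central} If $\ell>c$ and each of $X_1,X_2$ is $\hA$, $\hB$ or a
central point, then $\dist(X_1,X_2)\le|h(X_1)-h(X_2)|+c$.
\item\label{h:perturb} If $(Z'_i)$ is a second such family, with
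$\diam(Z_i\cup Z'_i)\le6E$ for all $i$, then its height function satisfies
$|h-h'|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{h:perturb} holds because, by thinness of quadrilaterals, $\hA$ and
$\hB$ move a bounded Hausdorff distance.

For the others we use Gromov's tree approximation \cite[Chapter 2]{GH90}: the hull
of $n$ points maps onto a finite metric tree, with an additive error in distances
bounded in terms of $E$ and $n$, and geodesics between the points go to within
bounded Hausdorff distance of the corresponding segments. Apply this to one point
of each $Z_i$ together with the at most three points in the statement. Hulls
correspond to spanned subtrees, so all lengths and heights agree with those in the
tree up to bounded error. We may therefore assume that $Z$ is a tree and that each
$Z_i$ is a point. Taking $c$ larger than the errors, we may use the hypothesis
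$h^\sigma>-\ell^\sigma/2$ in \eqref{h:other}, and $\ell>0$ in \eqref{h:central}.

In a tree, if $\ell=0$ then $h=0$. If $\ell>0$, the shortest segment from $\hA$ to
$\hB$, the \emph{bridge} of $\sigma$, is the intersection of the segments
$[Z_i,Z_j]$ with $i\in A$ and $j\in B$. The function $h$ is the closest point
projection to the bridge, parametrized by $[-\ell/2,\ell/2]$. This gives
\eqref{h:mono}. It also gives \eqref{h:central}, since a point within $r$ of
several subtrees with a common point is within $r$ of their intersection. In
\eqref{h:other}, the bridge of $\tau$, if there is one, lies in $\hA$. The set
$\{h^\sigma>-\ell^\sigma/2\}$ is connected and misses $\hA$, so $h^\tau$ is
constant on it. For \eqref{h:sum}, project $x$ and $y$ to $\hI$, which changes no
height, and subdivide $\hI$ at its branch points and at the $Z_i$. Each edge is the
bridge of the split it induces, so the sum is at least the distance between the
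two projections.
\end{proof}

\subsection{Cuts}

From now on $M=100c$. Fix a split $(A,B)$ and a set $Y$ of central points, and put
$P=\hA\cup\hB\cup Y$. A \emph{gap} is a bounded component $(a,b)$ of
$\R\smallsetminus\overline{h(P)}$. Its \emph{width} is
\[
\wid(a,b)=\dist\bigl(P\cap\{h\le a\},\ P\cap\{h\ge b\}\bigr).
\]
In each gap of width at least $2M$ we place $\lfloor\wid(a,b)/M\rfloor-1$ points,
spaced exactly $M$ apart and symmetrically about its midpoint. These points are the
\emph{cuts}, and $T$ denotes the set of all cuts. No choices are involved, except
that reversing the split replaces $T$ by $-T$.

\begin{theorem}\label{thm:cuts}
The set $T\subset[-\ell/2,\ell/2]$ has the following properties.
\begin{enumerate}[(a)]
\item Cuts are at least $M$ from each other and at least $M-c$ from $h(P)$.
\item Any point of $[-\ell/2,\ell/2]$ at distance at least $2M$ from $h(P)$ lies in
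a closed interval of length $M$ whose endpoints are cuts.
\item If $\ell<2M$ then $T=\emptyset$. If $\ell\ge2M$ and $Y=\emptyset$ then
$T\ne\emptyset$.
\end{enumerate}
Furthermore, let $T'$ be the set of cuts for the same split and for data
$(Z'_i),Y'$, where $\diam(Z_i\cup Z'_i)\le6E$ for all $i$ and $Y\triangle Y'$ is
covered by $n$ sets of diameter at most $E$. Pair $t\in T$ with $t'\in T'$ whenever
\[
-M/2<t'-t\le M/2 .
\]
This is an order-preserving bijection between subsets of $T$ and $T'$, and it
leaves at most $35(n+4)$ cuts of each set unpaired.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:cuts}}

Every gap satisfies
\begin{equation}\label{eq:width}
b-a\le\wid(a,b)\le\min\{\ell,\ b-a+c\}.
\end{equation}
The first inequality holds because $h$ is $1$-Lipschitz, and $\wid(a,b)\le\ell$
because $\hA$ and $\hB$ lie on opposite sides of the gap. For the remaining bound
we may assume $\ell>c$, and apply Lemma \ref{lem:heights}\eqref{h:central} to
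pieces of $P$ whose heights approach $a$ and $b$.

If a gap has cuts, the distance from the first to the last is more than
$\wid(a,b)-3M$ and at most $\wid(a,b)-2M$. By \eqref{eq:width}, the distance from
either end of the gap to the nearest cut is then between $M-c/2$ and $3M/2$. This
gives (a) and (b). Item (c) follows from \eqref{eq:width} and the fact that, when
$Y=\emptyset$ and $\ell>0$, there is one gap, of width $\ell$.

By (a), the pairing is one-to-one and preserves order. We bound the number of
unpaired cuts of $T$; the argument for $T'$ is the same. Recall that
$|h-h'|\le c$. The set $P\triangle P'$ is covered by $\hA,\hB,\hA',\hB'$ and $n$
sets of diameter at most $E$. Hence $D=h(P\triangle P')$ is covered by $n+4$
intervals of length $2c$. Call a gap of $P$ that contains cuts \emph{clean} if its
distance from $D$ is more than $4c$, and \emph{dirty} otherwise. Gaps with cuts
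have length at least $2M-c>10c$, so at most $2(n+4)$ are dirty.

\smallskip
\textbf{Clean gaps.} If $(a,b)$ is clean, then $P$ and $P'$ coincide in the slab
$\Sigma=\{a-4c\le h\le b+4c\}$. So $P'$ is the union of
$P'_-=P'\cap\{h\le a\}$ and $P'_+=P'\cap\{h\ge b\}$, and these contain points
where $h$ is arbitrarily close to $a$ and to $b$, respectively. Thus
$a'=\sup h'(P'_-)$ and $b'=\inf h'(P'_+)$ are within $c$ of $a$ and $b$, and
$(a',b')$ is a gap of $P'$ of width $\dist(P'_-,P'_+)$.

By \eqref{eq:width}, both gaps have width at most $b-a+3c$. Now if $h(p)\le a$,
$h(p')\ge b$ and $d(p,p')<b-a+4c$, then $p,p'\in\Sigma$. So both widths can be
computed inside $\Sigma$, and they are \emph{equal}. The cuts in $(a',b')$ are
therefore those in $(a,b)$ translated by at most $c$, and all are paired.

\smallskip
\textbf{Dirty gaps.} Let $t$ be a cut more than $3M$ from $D$ and from the ends of
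its gap. Then $t$ is more than $3M$ from $h(P\cup P')$, hence more than $2M$ from
$h'(P')$. Also $t\in[-\ell'/2,\ell'/2]$, since $|\ell-\ell'|\le2c$. By (b) for
$T'$, the cut $t$ is paired.

So every unpaired cut is within $3M$ of one of $n+4$ intervals of length $2c$, or
of one of at most $4(n+4)$ ends of dirty gaps. Each of these accounts for at most
$7$ cuts. \qed

\section{Stable cubulations}\label{sec:cubulations}

We can now state and prove the precise version of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $(\XX,\frS)$ be a $G$-colorable HHS, and fix $\theta\ge\theta_0$ and $k\ge1$.
There are constants $K,N$ and, for every nonempty $F\subset\XX$ with $|F|\le k$, a
finite CAT(0) cube complex $\QQ_F$ with maps $\Phi_F\colon\QQ_F\to H_\theta(F)$ and
$\psi_F\colon F\to\QQ_F^{(0)}$, such that:
\begin{enumerate}
\item $\dim\QQ_F\le\nu$;
\item $\Phi_F$ is a $K$-median $(K,K)$-quasi-isometry;
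\item $d(\Phi_F\psi_F(f),f)\le K$ for all $f\in F$.
\end{enumerate}
Moreover, let $F,F'$ be two such sets and let $g\in G$ satisfy
$d_{\mathrm{Haus}}(gF,F')\le1$. Let $\iota_F\colon F\sqcup F'\to F$ and
$\iota_{F'}\colon F\sqcup F'\to F'$ be any maps that restrict to the identity on
$F$ and on $F'$, respectively, and satisfy $d(g\iota_F(i),\iota_{F'}(i))\le1$ for
all $i$. Then there are a CAT(0) cube complex $\QQ_0$, a $K$-median
$(K,K)$-quasi-isometric embedding $\Phi_0\colon\QQ_0\to\XX$, and maps
\[
\QQ_F\xrightarrow{\ \eta\ }\QQ_0\xleftarrow{\ \eta'\ }\QQ_{F'},
\]
each the deletion of at most $N$ hyperplanes, such that:
\begin{enumerate}\setcounter{enumi}{3}
\item $\eta\circ\psi_F\circ\iota_F=\eta'\circ\psi_{F'}\circ\iota_{F'}$;
\item $\Phi_0\circ\eta$ is within $K$ of $g\circ\Phi_F$, and $\Phi_0\circ\eta'$ is
within $K$ of $\Phi_{F'}$.
\end{enumerate}
\end{theorem}

Below, \emph{uniform} means depending only on the HHS, its coloring, $\theta$ and
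$k$.

\subsection{The cube complex}\label{subsec:walls}

Write $F=\{f_i:i\in I\}$ with $|I|\le2k$, allowing repetitions. In each $\CC U$ we
apply Section \ref{sec:cuts} to the sets $Z_i=\bpi_U(f_i)$, as Lemma
\ref{lem:refined} allows. For each split $\sigma$ this gives a length
$\ell^\sigma_U$ and a height function $h^\sigma_U$. Put
\[
\UU^\sigma=\{U\in\frS:\ell^\sigma_U\ge2M\},\qquad
Y^\sigma_U=\bigcup\{\rho^V_U: V\in\UU^\sigma,\ V\pnest U\}.
\]
If $V\in\UU^\sigma$ and $\sigma$ separates $i$ from $j$, then
$d_V(f_i,f_j)\ge2M$. So $\UU^\sigma$ is finite by \ref{H:fin}, and $Y^\sigma_U$
consists of central points by \ref{H:bgi}. Let $P^\sigma_U$ and $T^\sigma_U$ be the
resulting sets $P$ and $T$. Note that $T^\sigma_U$ is empty unless
$U\in\UU^\sigma$.

Choose points $x_U\in\pi_U(x)$ for all $x$ and $U$, and write $h^\sigma_U(x)$ for
$h^\sigma_U(x_U)$. Each triple $w=(\sigma,U,t)$ with $\sigma=(A,B)$ and
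$t\in T^\sigma_U$ defines a wall on $\XX$, with halfspaces
\[
w^A\supset\{h^\sigma_U<t\},\qquad w^B\supset\{h^\sigma_U>t\}.
\]
Points of height exactly $t$ are assigned to either side. Thus $f_i\in w^A$ exactly
when $i\in A$. We call $U$ the \emph{domain} of $w$, and we say that $x$ is
\emph{near} $w$ if $|h^\sigma_U(x)-t|\le2M/3$.

Let $\WW$ be the finite set of these walls; Lemma \ref{lem:cross} will show that
distinct triples give distinct partitions. Define $\QQ_F=\QQ(\WW)$, and let
\[
\omega\colon\XX\to\QQ_F^{(0)}
\]
send $x$ to the vertex that chooses the halfspaces containing $x$.

The walls do not depend on the order given to the parts of a split. Nor do they
depend on the indexing of $F$, because a split separating $i,j$ with $f_i=f_j$ has
length $0$ in every domain. We record two observations.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O:bgi} Let $V\pnest U$ and $z\in\rho^V_U$, and write $h=h^\sigma_U$.
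If $h(x),h(y)$ are both greater than $h(z)+c$, or both less than $h(z)-c$, then
$d_V(x,y)\le E$.
\item\label{O:end} If $d_V(x,f_i)\le2E$ and $w$ is a wall with domain $V$, then $x$
is on the same side of $w$ as $f_i$ and is not near $w$.
\end{enumerate}
The first follows from \ref{H:bgi} and Lemma \ref{lem:heights}\eqref{h:mono}, and
the second from Theorem \ref{thm:cuts}(a).

\subsection{Intersection conditions}

Let $w=(\sigma,U,t)$ and $v=(\tau,V,s)$ be distinct triples, with $\sigma=(A,B)$.
If $U$ and $V$ are not orthogonal, then after exchanging $v$ and $w$ if necessary
we have $V\nest U$ or $V\trans U$. In that situation we say that $v$ is \emph{on
the $A$-side} of $w$ if one of the following holds:
\begin{enumerate}[(i)]
\item $V=U$, $\tau=\sigma$ and $s<t$;
\item $V=U$ and $\tau$ separates two elements of $A$;
\item $V\ne U$ and $h^\sigma_U\le t-M+2c$ on $\rho^V_U$.
\end{enumerate}
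The $B$-side is defined by reversing $\sigma$.

\begin{lemma}\label{lem:cross}
If $U\perp V$, then $v$ and $w$ cross. If $V\nest U$ or $V\trans U$, then $v$ is on
the $A$-side or on the $B$-side of $w$. If it is on the $A$-side, then:
\begin{enumerate}
\item one halfspace $v^+$ of $v$ contains all $f_j$ with $j\in B$, and
$w^B\smallsetminus v^+$ is the only empty quadrant;
\item no point is near both walls, unless $(\tau,V)=(\sigma,U)$.
\end{enumerate}
The symmetric statements hold for the $B$-side.
\end{lemma}

\begin{proof}
If $U\perp V$, then for any $i,j$ there is by \ref{H:real} a point $x$ with
$d_U(x,f_i)\le E$ and $d_V(x,f_j)\le E$. By \ref{O:end}, all four quadrants are
nonempty.

We next show that $v$ is on some side of $w$. For $V=U$ this is clear, since a
split $\tau\ne\sigma$ separates two elements of $A$ or two of $B$. For $V\ne U$ it
is enough, by Theorem \ref{thm:cuts}(a), to show that
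$\rho^V_U\subset\NN_E(P^\sigma_U)$. Recall that $V\in\UU^\tau$.
\begin{itemize}
\item If $V\trans U$, some $f_i$ has $d_V(f_i,\rho^U_V)>E$, and then
$d_U(f_i,\rho^V_U)\le E$ by \ref{H:beh}.
\item If $V\pnest U$ and $\tau=\sigma$, then $\rho^V_U\subset Y^\sigma_U$.
\item If $V\pnest U$ and $\tau\ne\sigma$, then $\tau$ separates two indices $i,j$
in the same part of $\sigma$. Geodesics from $\pi_U(f_i)$ to $\pi_U(f_j)$ lie in
$P^\sigma_U$, and \ref{H:bgi} applies.
\end{itemize}

Now suppose that $v$ is on the $A$-side, and let
$S=\{x\in\XX:h^\sigma_U(x)\ge t-2M/3\}$. This set contains $w^B$ and all points
near $w$. We claim that $S$ lies in one halfspace $v^+$ of $v$, and that in cases
(ii) and (iii) it contains no point near $v$. Fix $j\in B$ and $x\in S$.

In case (i), $s\le t-M<h^\sigma_U(x)$. In case (ii), Lemma
\ref{lem:heights}\eqref{h:other} shows that $h^\tau_U(x)$ is within $c$ of
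$h^\tau_U(f_j)$, which is at least $M-c$ from $s$. In case (iii), the heights of
$x$ and $f_j$ exceed every height on $\rho^V_U$ by more than $c$. If $V\pnest U$,
then $d_V(x,f_j)\le E$ by \ref{O:bgi}. If $V\trans U$, then by \ref{H:beh} both
$d_V(x,\rho^U_V)$ and $d_V(f_j,\rho^U_V)$ are at most $E$. Either way \ref{O:end}
applies. This proves the claim, and with it (2).

Since $w^B\subset v^+$, the quadrant $w^B\smallsetminus v^+$ is empty. Two of the
other quadrants are $w^B$ and the complement of $v^+$, which are nonempty. The last
one contains $w^A\cap S$. This is nonempty because, by \ref{H:lip}, there is a
sequence in $\XX$ along which $h^\sigma_U$ goes from $-\ell^\sigma_U/2$ to
$\ell^\sigma_U/2$ in steps of at most $c$.
\end{proof}

\begin{corollary}\label{cor:near}
We have $\dim\QQ_F\le\nu$, and each point of $\XX$ is near at most $2\nu$ walls.
\end{corollary}

\begin{proof}
Crossing walls have orthogonal domains. So do two walls near a common point, unless
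they have the same split and domain. A point is near at most two walls with a given
split and domain, since cuts are at least $M$ apart.
\end{proof}

\subsection{The quasi-isometry}\label{subsec:qi}

\begin{proposition}\label{prop:omega}
The map $\omega$ has the following properties.
\begin{enumerate}
\item\label{o:lip} It is uniformly coarsely Lipschitz.
\item\label{o:med} $\omega(\mu(x,y,z))$ is within $2\nu$ of
$m(\omega(x),\omega(y),\omega(z))$ for all $x,y,z\in\XX$.
\item\label{o:proper} If $x,y\in H_r(F)$ and $d(\omega(x),\omega(y))\le r$, then
$d(x,y)$ is bounded in terms of $r$ and uniform constants.
\item\label{o:dense} Every vertex of $\QQ_F$ is within a uniform distance $C$ of
$\omega(H_\theta(F))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{o:lip} A step as in \ref{H:lip} changes every height by at most $c$, so each
wall that it crosses is near its initial point. Apply Corollary \ref{cor:near}.

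\eqref{o:med} Suppose that a wall separates $\mu(x,y,z)$ from two of $x,y,z$. By
\ref{H:med} and Lemma \ref{lem:heights}\eqref{h:mono}, the point $\mu(x,y,z)$ is
near that wall. Apply Corollary \ref{cor:near} again.

\eqref{o:proper} Fix $\sigma=(A,B)$ and $U$, write $h=h^\sigma_U$, and assume
$h(x)\le h(y)$. Let $J\subset[h(x),h(y)]$ be an open interval of length $6M$. We
find a wall separating $x$ from $y$ which either is $(\sigma,U,t)$ with $t\in J$,
or has domain $V\pnest U$ with $h(\rho^V_U)\subset J$.

If $J$ contains a cut we are done. Otherwise, by Theorem \ref{thm:cuts}(b), its
midpoint is within $2M$ of $h(P^\sigma_U)$. Being at least $3M$ from
$\pm\ell^\sigma_U/2$, it is within $2M$ of $h(\rho^W_U)$ for some $W\in\UU^\sigma$
with $W\pnest U$. Choose $V\nest W$ that is $\nest$-minimal in $\UU^\sigma$. By
\ref{H:rho}, the set $h(\rho^V_U)$ lies in $J$, more than $c$ from its ends. For
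$i\in A$ and $j\in B$, \ref{O:bgi} now gives $d_V(x,f_i)\le E$ and
$d_V(y,f_j)\le E$. By minimality $Y^\sigma_V=\emptyset$, so Theorem
\ref{thm:cuts}(c) provides a wall with split $\sigma$ and domain $V$. It separates
$x$ from $y$ by \ref{O:end}.

Disjoint intervals $J$ yield distinct walls, so $|h(x)-h(y)|<6M(r+1)$. This holds
for every split, so Lemma \ref{lem:heights}\eqref{h:sum} bounds $d_U(x,y)$
independently of $U$. Conclude by \ref{H:uniq}.

\eqref{o:dense} Let $q$ be a vertex, and consider the halfspaces that are minimal
under inclusion among those it chooses. No other vertex chooses all of them, since
a vertex that chooses a halfspace also chooses every larger one. Each of them omits
some $f_i$. If two omit the same $f_i$ then their walls cross: they intersect, their
complements intersect, and neither contains the other. So there are at most $2k\nu$
minimal halfspaces.

Put $R_1=R_2=0$ and $R_n=3R_{n-1}+2\nu$ for $n\geq 3$. We claim that any $n$
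halfspaces chosen by $q$ are all chosen by some vertex within $R_n$ of
$\omega(\XX)$. For $n\le2$, take the image of a point in their intersection. For
$n\ge3$ and $j=1,2,3$, induction gives a vertex $q_j$ within $R_{n-1}$ of some
$\omega(x_j)$ that chooses all of them except perhaps the $j$th. Then
$m(q_1,q_2,q_3)$ chooses all $n$, and by \eqref{o:med} it is within $R_n$ of
$\omega(\mu(x_1,x_2,x_3))$.

Applying the claim to the minimal halfspaces shows that $q$ is uniformly close to
some $\omega(x)$. Let $y\in H_\theta(F)$ be the gate of $x$. Both extreme values of
each height function are attained on $F$, so \ref{H:gate} and Lemma
\ref{lem:heights}\eqref{h:mono} give $|h^\sigma_U(x)-h^\sigma_U(y)|\le c$ for all
$\sigma$ and $U$. Hence $d(\omega(x),\omega(y))\le2\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\psi_F=\omega|_F$. For each vertex $q$, choose $\Phi_F(q)\in H_\theta(F)$ with
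\begin{equation}\label{eq:Phi}
d(\omega\Phi_F(q),q)\le C .
\end{equation}
We extend maps from vertices to the whole complex by passing to a nearest vertex.
As the dimension is bounded, all estimates need only be checked on vertices.

\smallskip
\textbf{The model.} Item (1) is in Corollary \ref{cor:near}. By \eqref{eq:Phi} and
Proposition \ref{prop:omega}\eqref{o:proper}, the map $\Phi_F$ sends adjacent
vertices to uniformly close points, and $\Phi_F\omega$ is uniformly close to the
identity on $H_\theta(F)$. So $\Phi_F$ and $\omega|_{H_\theta(F)}$ are coarsely
Lipschitz quasi-inverses, and (3) holds. For vertices $q_1,q_2,q_3$, the points
\[
\Phi_F(m(q_1,q_2,q_3))\quad\text{and}\quad
\mu(\Phi_F(q_1),\Phi_F(q_2),\Phi_F(q_3))
\]
lie in $H_r(F)$ for a uniform $r$, by \ref{H:med} and quasiconvexity of hyperbolic
hulls. By Proposition \ref{prop:omega}\eqref{o:med}, their images under $\omega$
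are at most $4C+2\nu$ apart. So the points are uniformly close, and (2) holds.

\smallskip
\textbf{Reduction to $g=1$.} The sets $\bpi_U(f_i)$, the height functions on
$\CC U$, and the cuts are all $G$-equivariant. The only choices made were the points
$x_U$, the sides of points whose height equals a cut, and the values of $\Phi_F$.
Translating these by $g$ shows that
$(\QQ_F,g\circ\Phi_F,\psi_F\circ g^{-1})$ is a possible outcome of the construction
for $gF$. The argument below allows unrelated choices for the two sets, so we may
assume $g=1$.

Index both sets by $I=F\sqcup F'$, putting $f_i=\iota_F(i)$ and
$f'_i=\iota_{F'}(i)$. Then $d(f_i,f'_i)\le1$, so
$\diam(\bpi_U(f_i)\cup\bpi_U(f'_i))\le6E$ for all $U$. Primes denote the objects
built from $F'$.

\smallskip
\textbf{Pairing the walls.} Call $U$ \emph{large} if $\diam\pi_U(F)>20E$. If $U$ is
not large, then all its lengths, for both $F$ and $F'$, are at most $24E<2M$, and it
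is the domain of no wall. Call $U$ \emph{involved} if it is large and
$\bpi_U(f_i)\ne\bpi_U(f'_i)$ for some $i$. In a large domain, for every $i$ there is
$j$ with $d_U(f_i,f_j)>10E$. By Lemma \ref{lem:count}(1), at most $n=\chi|I|^2$
domains are involved.

The sets $\UU^\sigma$ and ${\UU'}^\sigma$ differ only in involved domains. So
$Y^\sigma_U\triangle{Y'}^\sigma_U$ is covered by the sets $\rho^V_U$ with
$V\pnest U$ involved. Theorem \ref{thm:cuts} therefore pairs the cuts in
$T^\sigma_U$ and ${T'}^\sigma_U$, with at most $35(n+4)$ exceptions in each. There
are no exceptions unless $U$ is large and some involved $V$ satisfies $V\nest U$,
since otherwise there are no cuts or the two sets of data coincide. By Lemma
\ref{lem:count}(2), there are at most $n(1+2n)$ such $U$. We obtain a bijection
\[
\WW_0\to\WW'_0,\qquad w=(\sigma,U,t)\mapsto w'=(\sigma,U,t'),
\]
between subfamilies of $\WW$ and $\WW'$, each omitting at most $N$ walls, where $N$
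depends only on $k$ and $\chi$.

\smallskip
\textbf{The isomorphism.} Send $w^A$ to $w'^A$ and $w^B$ to $w'^B$. By Lemma
\ref{lem:cross}, the empty quadrants of two walls are determined by their domains,
their splits, and the side of one on which the other lies. So to see that
disjointness is preserved, it suffices to check that if $v$ is on the $A$-side of
$w$, then $v'$ is on the $A$-side of $w'$. In case (i) this holds because the
pairing preserves order, and case (ii) depends only on the splits. In case (iii), on
$\rho^V_U$ we have
\[
{h'}^\sigma_U\le t-M+3c\le t'-M/2+3c<t'.
\]
So $v'$ is not on the $B$-side of $w'$, and it must be on the $A$-side.

We may thus identify $\QQ(\WW_0)$ with $\QQ(\WW'_0)$. Call this complex $\QQ_0$, and
let $\eta,\eta'$ be the deletion maps. At a wall with split $(A,B)$, both
$\eta\omega(f_i)$ and $\eta'\omega'(f'_i)$ choose the halfspace labeled by the part
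containing $i$. This proves (4).

\smallskip
\textbf{Commutativity.} Let $\xi$ be any section of $\eta$ on vertices, and put
$\Phi_0=\Phi_F\circ\xi$. The map $\xi$ preserves distances and medians up to error
$N$, and $\xi\eta$ is within $N$ of the identity. So $\Phi_0$ is a uniformly median
quasi-isometric embedding, and $\Phi_0\eta$ is uniformly close to $\Phi_F$.

For any $x\in\XX$ we have $|h^\sigma_U(x)-{h'}^\sigma_U(x)|\le c+E$, while paired
cuts differ by at most $M/2$. So if $x$ lies on non-corresponding sides of $w$ and
$w'$, then $x$ is near $w$. By Corollary \ref{cor:near},
\[
d(\eta\omega(x),\eta'\omega'(x))\le2\nu .
\]
Now let $q$ be a vertex of $\QQ_{F'}$, and put $x=\Phi_{F'}(q)$ and
$y=\Phi_0(\eta'(q))$. By \eqref{eq:Phi}, both $\eta'\omega'(x)$ and $\eta\omega(y)$
are within $C$ of $\eta'(q)$. Hence $d(\omega(x),\omega(y))\le2C+2\nu+N$. Also
$x,y\in H_r(F)$ for a uniform $r$, since the hulls of $\pi_U(F)$ and $\pi_U(F')$ are
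uniformly Hausdorff close. Proposition \ref{prop:omega}\eqref{o:proper} bounds
$d(x,y)$, which completes the proof of (5) and of the theorem. \qed

\begin{remark}
Subsections \ref{subsec:walls}--\ref{subsec:qi} use only that $\bpi_U(x)$ contains
$\pi_U(x)$ and has diameter at most $2E$, and that $\nu$ is finite, as it is in
every HHS \cite[Lemma 2.1]{BHS19}. With $\pi_U$ in place of $\bpi_U$, the argument
for (1)--(3) therefore proves the cubulation theorem of \cite{BHS21} without any
coloring.
\end{remark}

\end{document}
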